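# A short proof of the Pittie–Ram Pieri–Chevalley formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pittie and Ram expressed the product of a dominant line bundle and a Demazure operator as a sum over Lakshmibai–Seshadri paths. The hard part of the known combinatorial proof is a case analysis of how maximal Bruhat lifts vary along a root string. We remove it. We read a path as a word in maps of the Weyl group, and obtain what is needed by moving one idempotent through that word. The proof treats all dominant weights at once.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group, with weight lattice $P$, root lattice $Q$, simple roots $\alpha_i$ and Weyl group $W$. On $\mathbb Z[P]$, let $Y^\nu$ be multiplication by $e^\nu$, and let

$$T_i\,g=\frac{e^{\alpha_i}g-s_ig}{e^{\alpha_i}-1}.$$

These operators satisfy $T_i^2=T_i$ and the braid relations [Dem]. So one can define $T_w=T_{i_1}\cdots T_{i_p}$ for any reduced word $w=s_{i_1}\cdots s_{i_p}$.

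Fix a dominant weight $\lambda\in P$, with stabilizer $W_\lambda$. Let $\mathcal T^\lambda$ be the set of paths obtained from $\pi_\lambda(t)=t\lambda$ by Littelmann's root operators $f_i$, recalled in §2. A path $\eta\in\mathcal T^\lambda$ has successive velocities $\tau_1\lambda,\dots,\tau_r\lambda$, where $\tau_1>\dots>\tau_r$ in the Bruhat order on $W/W_\lambda$.

For $w\in W$, write $\eta\in\mathcal T^\lambda_{\le w}$ if $\tau_1\le wW_\lambda$. In that case put $t_0=w$, and let $t_j$ be the greatest element of the coset $\tau_j$ with $t_j\le t_{j-1}$. This sequence is the *maximal lift* of $\eta$, and $v(\eta,w)=t_r$ is the *final direction*.

**Theorem** (Pittie–Ram [PR1]). *For every dominant $\lambda\in P$ and every $w\in W$,*

$$Y^\lambda\,T_{w^{-1}}=\sum_{\eta\in\mathcal T^\lambda_{\le w}}T_{v(\eta,w)^{-1}}\,Y^{\eta(1)}.$$

We prove this on $\mathbb Z[P]$. In [PR1] it is stated on the K-theory of a $G/B$-bundle $E(G/B)\to X$. The operators there are defined as the $K(X)$-linear extensions of ours to $K(E(G/B))=K(X)\otimes_{\mathbb Z[P]^W}\mathbb Z[P]$, so that statement follows by extension of scalars.

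### Previous proofs

* Pittie and Ram [PR1, PR2], and later Griffeth and Ram [GR], use induction on $\ell(w)$, one root string at a time. This follows Littelmann's proof of the Demazure character formula [Li]. Lenart and Shimozono [LeS, §1.2] point out that these proofs are complete only for regular $\lambda$, because they do not treat the interaction of root operators with lifts.
* Lenart and Shimozono [LeS, §3] close the gap and extend the result to Kac–Moody groups. Theirs is the simplest complete proof I know. It quotes Littelmann's basic results on paths and Deodhar's lemma on lifts. It then classifies how lifts behave along a string. For the form of the theorem given in §4 below, the classification is a table of eight cases, whose proof occupies several subsections. Two recurrences are then checked in each case.
* Littelmann and Seshadri [LiS] obtain the formula geometrically, from standard monomial theory.
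* Lenart and Postnikov [LP] prove a formula in the alcove model, using Yang–Baxter operators. Passing between it and the theorem above takes a further bijection, based on reflection orders and shellability [LeS].

### What is new

We keep the induction and the root strings of [Li, PR1]. The new step is Lemma 2, a pair of identities between *maps* that replaces the classification. The element $w$ does not occur in these identities. We therefore never need to ask which paths of a string lie in $\mathcal T^\lambda_{\le w}$, which of their lifts coincide, or whether $\lambda$ is regular.

The whole proof is §3, and it reproves Deodhar's lemma on the way. It uses one basic proposition about paths, which the earlier string proofs also quote. The appendix proves that proposition too, so the only outside inputs are textbook facts about Weyl groups and the relations among the $T_i$ stated above.

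## 2. Conventions

When a simple root $\alpha=\alpha_i$ is fixed, we write $s,T,e,f$ for $s_i,T_i,e_i,f_i$. The *slope* of a weight $\mu$ is $\langle\mu,\alpha^\vee\rangle$.

**Bruhat order.** For $x\in W$, let $x^+$ be the larger and $x^-$ the smaller of $x$ and $sx$. We use three standard facts [BB, Chapters 2 and 4].

* **(B1)** If $y\le x$, then $y^+\le x^+$ and $y^-\le x^-$. This is the lifting property. It implies that $y\le x^+\iff y^-\le x$.
* **(B2)** The slope of $y^-\lambda$ is $\ge0$, and that of $y^+\lambda$ is $\le0$. This holds because $sy>y$ exactly when $y^{-1}\alpha$ is a positive root.
* **(B3)** Each coset of $W_\lambda$ has a least element. The cosets are ordered by their least elements, and $W\to W/W_\lambda$ preserves order. Hence a coset $\tau$ contains an element $\le x$ if and only if $\tau\le xW_\lambda$.

**Root operators.** A *path* is a piecewise linear map $\eta:[0,1]\to P\otimes\mathbb R$ with $\eta(0)=0$ and all velocities in $W\lambda$. Its *height* is $h(t)=\langle\eta(t),\alpha^\vee\rangle$. Call $\eta$ *integral* if, for every simple root, $h(1)$ and all local minimum values of $h$, strict or not, are integers.

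Only integral paths will occur. On them Littelmann's operators take the following form, where $n=\min h$.

* $f\eta$ is defined when $h(1)>n$. Let $p$ be the last time at which $h=n$, and $q$ the first later time at which $h=n+1$.
* $e\eta$ is defined when $n<0$. Let $q$ be the first time at which $h=n$, and $p$ the last earlier time at which $h=n+1$.

In both cases the new path is obtained by applying $s$ to the velocities on $[p,q]$. By integrality, $h$ is strictly monotone on $[p,q]$. The operator $f$ subtracts $\alpha$ from the endpoint, $e$ adds $\alpha$, and each undoes the other.

**Proposition** (Littelmann [Li]; proved in the appendix). *The set $\mathcal T^\lambda$ is finite and closed under the $e_i$ wherever they are defined. Its paths are integral, and their successive velocities decrease in the Bruhat order on $W\lambda\cong W/W_\lambda$.*

So for each $\alpha$, the set $\mathcal T^\lambda$ is a disjoint union of *strings* $\{\eta_0,\dots,\eta_m\}$. Here $\eta_k=f^k\eta_0$, and neither $e\eta_0$ nor $f\eta_m$ is defined.

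## 3. Proof of the theorem

### Step 1. Three relations

Adjoin to $W$ a symbol $\bot$, meaning "no lift". All maps of $W\cup\{\bot\}$ below fix $\bot$. **We write them on the right, so products are read from left to right.** For $x\in W$ and $\mu\in W\lambda$, put

$$x\sigma=x^+,\qquad x[\mu]=\max A(x,\mu),\qquad\text{where } A(x,\mu)=\{y\le x: y\lambda=\mu\},$$

with $\max\emptyset=\bot$.

**Lemma 1.** *These maxima exist, and*

$$\sigma[\mu]=[\mu]\qquad\text{if $\mu$ has slope}>0,\tag{1}$$

$$[\mu]\sigma=[\mu]\qquad\text{if $\mu$ has slope}<0,\tag{2}$$

$$\sigma[s\mu]=[\mu]\sigma\qquad\text{if $\mu$ has slope}\ge0.\tag{3}$$

The existence statement is Deodhar's lemma [Deo]. Rules like (1)–(3) for a single lift appear in [LeS, §3.3], and (B1) is used in a similar way in [KRV, §2].

*Proof.* Suppose that $x[\mu]$ exists for all $\mu$, as it does for $x=1$.

Let $\mu$ have positive slope. By (B2), $y\lambda=\mu$ forces $y=y^-$. So $A(x^+,\mu)=A(x,\mu)$ by (B1), and $x^+[\mu]=x[\mu]$.

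Let $\mu$ have slope $\ge0$. By (B1) and (B2), the map $y\mapsto y^-$ sends $A(x^+,s\mu)$ into $A(x,\mu)$, and $z\mapsto z^+$ sends $A(x,\mu)$ into $A(x^+,s\mu)$. So if one set is empty, both are. Otherwise put $z=x[\mu]$. Every $y\in A(x^+,s\mu)$ satisfies $y^-\le z$, that is, $y\le z^+$. In either case $x^+[s\mu]=x[\mu]\sigma$.

Thus all the maxima exist for $x^+$. Since $\alpha$ is arbitrary, induction on length gives their existence for every element of $W$, and the two computations prove (1) and (3). Relation (2) is immediate from (B2). ∎

For a path or piece of a path $\eta$ with successive velocities $\mu_1,\dots,\mu_r$, put

$$[\eta]=[\mu_1]\cdots[\mu_r].$$

An empty piece gives the identity. Since $[\mu][\mu]=[\mu]$, cutting a straight segment does not change the product. Hence concatenation of pieces corresponds to multiplication of maps.

The velocities of $\eta\in\mathcal T^\lambda$ decrease, so by (B3) only the first lift can fail to exist. Therefore

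$$w[\eta]=\begin{cases}v(\eta,w)&\text{if }\eta\in\mathcal T^\lambda_{\le w},\\ \bot&\text{otherwise.}\end{cases}\tag{4}$$

### Step 2. Moving $\sigma$ through a path

**Lemma 2.** *Let $\{\eta_0,\dots,\eta_m\}$ be a string. Put $\sigma_k=\mathrm{id}$ for $k<m$, and $\sigma_m=\sigma$. Then*

$$\sigma[\eta_k]=[\eta_0]\,\sigma_k\qquad(0\le k\le m),\tag{5}$$

$$[\eta_k]=[\eta_1]\,\sigma_k\qquad(1\le k\le m).\tag{6}$$

*Proof.* We first write out the string. The height $h$ of $\eta_0$ is nonnegative, since $e\eta_0$ is undefined. For $1\le j\le h(1)$, let $u_j$ be the piece of $\eta_0$ from the last time at height $j-1$ to the first later time at height $j$. Let $c_0,c_1,\dots$ be the remaining pieces, possibly empty, so that $\eta_0=c_0u_1c_1u_2c_2\cdots$.

By integrality, all slopes in $u_j$ are positive. The piece $c_j$ starts and ends at height $j$ and stays above $j-1$, so by integrality it never goes below $j$. Let $\bar u_j$ be $u_j$ with $s$ applied to its velocities. Then $m=h(1)$ and

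$$\eta_k=c_0\,\bar u_1c_1\cdots\bar u_kc_k\;u_{k+1}c_{k+1}\cdots u_mc_m.$$

Indeed, the path on the right attains its minimum height $-k$ for the last time at the end of $c_k$. So $f$ reflects $u_{k+1}$ if $k<h(1)$, and is undefined if $k=h(1)$.

For $u=u_j$ and $c=c_j$ we have

$$\sigma[u]=[u],\qquad[\bar u]\sigma=[\bar u],\qquad\sigma[\bar u]=[u]\sigma,\qquad\sigma[c]=[c]\sigma.$$

The first three follow from (1), (2) and (3) respectively. For the fourth, (3) shows that $\sigma$ commutes with the factors of slope zero. If $[c]$ has other factors, the first of them has positive slope and the last has negative slope. Then $\sigma[c]=[c]=[c]\sigma$ by (1) and (2).

Now move $\sigma$ to the right in the product $\sigma[\eta_k]$. It passes each $c_j$ and removes the bar from each $\bar u_j$. If $k<m$, it is then absorbed by $u_{k+1}$. If $k=m$, it comes out at the right end. This proves (5).

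For (6), replace $[\bar u_1]$ by $[\bar u_1]\sigma$ in $[\eta_k]$, and move this $\sigma$ to the right in the same way. It removes every bar except the first. ∎

### Step 3. Summation

Put $D(x)=T_{x^{-1}}$ for $x\in W$, and $D(\bot)=0$. Then $D(x)T=D(x\sigma)$ for all $x$. By (4), the right side of the theorem is

$$F(w)=\sum_{\eta\in\mathcal T^\lambda}D(w[\eta])\,Y^{\eta(1)}.$$

We have $1[\eta]=\bot$ unless every velocity of $\eta$ is $\lambda$, so $F(1)=Y^\lambda$. By induction on length, it suffices to prove $F(w\sigma)=F(w)T$ for every $w$ and every simple root. We prove this for the contribution $F_S$ of each string $S=\{\eta_0,\dots,\eta_m\}$.

Put $\nu=\eta_0(1)$. This weight has slope $m$, and $\eta_k(1)=\nu-k\alpha$. By the definition of $T$, the operator $Y^\nu T-TY^{s\nu}$ is multiplication by

$$\frac{e^\nu-e^{s\nu}}{1-e^{-\alpha}}=\sum_{0\le k<m}e^{\nu-k\alpha}.$$

Hence, for every $x\in W\cup\{\bot\}$,

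$$D(x)\,Y^\nu T=\sum_{k=0}^mD(x\sigma_k)\,Y^{\eta_k(1)}.$$

Combining this with (5), and then with (6), gives

$$F_S(w\sigma)=D(w[\eta_0])\,Y^\nu T,\tag{7}$$

$$F_S(w)=D(w[\eta_0])\,Y^\nu+D(w[\eta_1])\,Y^\nu(T-1),\tag{8}$$

where the last term is absent if $m=0$. Since $(T-1)T=0$, we obtain $F_S(w)T=F_S(w\sigma)$. This proves the theorem. ∎

## 4. Remarks

**An example.** In type $A_2$, take $\lambda=2\omega_1$, $\alpha=\alpha_1$ and $w=s_2s_1$. The string of $\pi_\lambda$ has three paths, with the following final directions.

| | $\eta_0$ | $\eta_1$ | $\eta_2$ |
|---|---|---|---|
| with respect to $w$ | $s_2$ | $1$ | $s_1$ |
| with respect to $w\sigma$ | $s_2$ | $s_2$ | $s_1s_2$ |

The string identity in the sketch in [PR1] corresponds to (7). It describes the second row but not the first. The first row needs (8), in which $w[\eta_0]$ and $w[\eta_1]$ may differ. Our proof never has to compare them.

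**The form used in [LeS].** Define $U_w$ from $U_i=T_i-1$ by reduced words, so that $T_w=\sum_{z\le w}U_z$ [GR, §1]. Let $\mathrm{up}(z,\eta)$ be the top term of the minimal lift of $\eta$ above $z$, when this lift exists [LeS, §3.1]. The conditions $z\le v(\eta,w)$ and $\mathrm{up}(z,\eta)\le w$ both say that there is a chain $w\ge t_1\ge\dots\ge t_r\ge z$ with $t_j\in\tau_j$. By Möbius inversion in $w$, the theorem is therefore equivalent to

$$Y^\lambda U_{w^{-1}}=\sum_{(z,\eta):\ \mathrm{up}(z,\eta)=w}U_{z^{-1}}Y^{\eta(1)}.$$

With products reversed, this is the identity proved in [LeS] by the eight-case table.

## Appendix. Proof of the Proposition

This appendix is not new in substance. It is a compact version of Littelmann's argument [Li], phrased with the orders $\ge_t$ as in [St].

Give $W\lambda$ the order of $W/W_\lambda$, and put $\ell(\mu)=\min\{\ell(y):y\lambda=\mu\}$. This function is strictly increasing. Let $\mu^+$ and $\mu^-$ be the members of $\{\mu,s\mu\}$ of slope $\le0$ and $\ge0$ respectively. Then $(y\lambda)^\pm=y^\pm\lambda$ by (B2). By (B1) and (B3), both maps $\mu\mapsto\mu^\pm$ preserve order. If $s\mu\ne\mu$, then $\mu^+>\mu^-$ and $\ell(\mu^+)=\ell(\mu^-)+1$.

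For $0<t<1$, write $\mu\to_t\nu$ if

$$\mu>\nu,\qquad\ell(\mu)=\ell(\nu)+1,\qquad t(\mu-\nu)\in Q.$$

Write $\mu\ge_t\nu$ if a chain of zero or more such arrows leads from $\mu$ to $\nu$. Let $\operatorname{sgn}\mu\in\{-1,0,1\}$ be the sign of the slope of $\mu$. We need three observations.

**(a)** *If $\mu\to_t\nu$ and $\operatorname{sgn}\mu=\operatorname{sgn}\nu$, then $s\mu\to_ts\nu$.*

Indeed, $s$ acts on both weights as the same one of the two order-preserving maps, and changes both lengths by the same amount.

**(b)** *If $\mu\to_t\nu$ and $\operatorname{sgn}\mu<\operatorname{sgn}\nu$, then $\nu=s\mu$, and so $t\langle\mu,\alpha^\vee\rangle\in\mathbb Z$.*

Indeed, either $\mu=\mu^+\ge\nu^+>\nu$ or $\mu>\mu^-\ge\nu^-=\nu$. Now compare lengths.

**(c)** *If $\mu\ge_t\nu$ and $t\langle\mu,\alpha^\vee\rangle\in\mathbb Z$, then $\mu^+\ge_t\mu$, $\ \nu\ge_t\nu^-$, and $\mu^\pm\ge_t\nu^\pm$.*

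Every $\kappa$ in the chain has $t\langle\kappa,\alpha^\vee\rangle\in\mathbb Z$, and hence $\kappa^+\ge_t\kappa\ge_t\kappa^-$. For the last claim it suffices to treat one arrow. Use (a) or (b) if $\operatorname{sgn}\mu\le\operatorname{sgn}\nu$. Otherwise $\mu^+\ge_t\mu^-=\mu\to_t\nu=\nu^+\ge_t\nu^-$.

Let $L$ be the set of paths such that, at every $t\in(0,1)$, the incoming velocity $\mu$ and outgoing velocity $\nu$ satisfy $\mu\ge_t\nu$. The velocities of such a path decrease, and $\pi_\lambda\in L$. We show that $L$ has the other required properties and equals $\mathcal T^\lambda$.

*Integrality.* For $\eta\in L$, the step function $\eta(t)-t\eta'(t)$ starts at $0$ and has its jumps in $Q$. So $\eta(1)\in P$, and

$$h(t)\equiv t\langle\kappa,\alpha^\vee\rangle\pmod{\mathbb Z}$$

for every $\kappa$ in a chain at time $t$. Suppose $h(t)\notin\mathbb Z$. Then no such $\kappa$ has slope zero, and by (b) the sign never increases along the chain. So $t$ is not a local minimum of $h$.

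*Closure under $e$ and $f$.* Let $[p,q]$ be the reflected interval. For $p<t<q$ we have $h(t)\notin\mathbb Z$, and the two ends of the chain have the same sign. So all its members have that sign, and (a) reflects the chain.

At $p$ and $q$, when they lie in $(0,1)$, the height is an integer. So (c) applies to the incoming and outgoing velocities $\mu,\nu$ there.

* The operator $f$ replaces each velocity $\kappa$ on $[p,q]$ by $\kappa^+$. At $p$, a minimum of $h$, we have $\mu=\mu^+\ge_p\nu^+$. At $q$ we have $\mu^+\ge_q\mu\ge_q\nu$.
* The operator $e$ replaces each such $\kappa$ by $\kappa^-$. At $p$ we have $\mu\ge_p\nu\ge_p\nu^-$. At $q$, a minimum of $h$, we have $\mu^-\ge_q\nu^-=\nu$.

So $L$ is closed under both operators. In particular $\mathcal T^\lambda\subseteq L$.

*Generation.* Let $\eta\in L$ with $\eta\ne\pi_\lambda$. Since $\lambda$ is the least element of $W\lambda$, the first velocity of $\eta$ is not $\lambda$, and so is not dominant. Hence some $e_i\eta$ is defined. Each $e_i$ adds a simple root to the endpoint, which stays in the convex hull of $W\lambda$. A bounded number of such steps therefore takes $\eta$ to $\pi_\lambda$. Reversing them shows that $L=\mathcal T^\lambda$ and that this set is finite. ∎
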